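\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\AdS{AdS${}_5\times{}$S${}^5$}
\def\e{\epsilon}
\def\tE{\widetilde{\mathcal E}}
\def\tp{\widetilde p}
\def\cY{{\mathcal Y}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\sK{{\mathsf K}}
\def\bF{{\mathbf F}}
\def\hs{\,\hat\star\,}
\def\ba{\bar a}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf All wrapping orders and temperature quantization\\[2mm] from the twisted TBA equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.6cm
\centerline{\bf Abstract}
\vskip 0.2cm
\noindent
We solve the Thermodynamic Bethe Ansatz equations for the ground state of the twisted \AdS\ superstring at the leading order in one of the two twists of S$^5$ and to all orders in the other, for any string tension and any length $L>2$. Every wrapping order contributes. The energy is a simple combination of Fredholm determinants of the Bessel operator. Multiple wrapping produces branch points of the Y-functions in the physical region. They can be joined by short cuts if and only if $L$ is an integer, so the half-integer inverse temperatures allowed at single wrapping are excluded. The residue of the energy at $L=2$ is found exactly. It leads to a conjecture for the dimension of the length-two operator which agrees with the known five-loop result.

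\section{Introduction}

The ground state energy of an integrable field theory on a circle of length $L$ can be extracted from the thermodynamics of its mirror model at temperature $1/L$ \cite{Za}. For the light-cone \AdS\ superstring the mirror model was constructed in \cite{AF07}, and its Thermodynamic Bethe Ansatz (TBA) equations were obtained in \cite{AF09,BFT}.

The ground state solution was studied by Frolov and Suzuki \cite{FS}. They broke supersymmetry by a chemical potential $h$ and found $Y_Q\approx4h^2Q^2(x^{Q+}/x^{Q-})^L$, which is the contribution of a mirror particle wrapping the circle once. This function is meromorphic on the rapidity torus if $L$ is an integer or a half-integer, and in this sense the mirror temperature is quantized. They also noticed that the energy diverges at $L=2$. The quantization of $L$ was revisited in \cite{CFT}, and integrality of the charges is now a part of the analytic structure of the Quantum Spectral Curve (QSC) \cite{QSC}.

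Later work concentrated on breaking supersymmetry by two rotations of S$^5$ through angles $\theta_1$ and $\theta_2$, one for each $\mathfrak{su}(2|2)$ wing \cite{ALT,ABBN}. The energy is then the anomalous dimension of ${\rm Tr}\,Z^L$ in the $\gamma$-deformed or orbifolded ${\cal N}=4$ SYM. It was computed through double wrapping by Ahn, Bajnok, Bombardelli and Nepomechie \cite{ABBN}, whose work is the closest to ours. The leading term was confirmed by Feynman diagrams in \cite{FSW}, where the case $L=2$ was related to double-trace couplings, and by the twisted QSC in \cite{KLV}. For $L=2$ the QSC has been solved to five loops and numerically \cite{LP}. To our knowledge, all wrapping orders have been treated analytically only in the fishnet limit, where the coupling is sent to zero and the twists to imaginary infinity \cite{fish}.

In this paper we sum all wrapping orders at finite string tension $g=\sqrt\lambda/2\pi$. We set
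\begin{equation}
\e=4\sin^2\frac{\theta_1}{2}\,,\qquad \tau=4\sin^2\frac{\theta_2}{2}\,,
\end{equation}
and work at the first order in $\e$, where the TBA equations are still nonlinear. We find their solution explicitly, and show that for any real $L>2$
\begin{equation}\label{main}
E(L)=\frac{\e\,g^2}{2}\left(\frac{R_{L+1}}{R_L}-\frac{R_L}{R_{L-1}}\right)+\cO(\e^2)\,,\qquad
R_\nu=\frac{\det(1+\sK_{\nu+2})}{\det(1+\sK_\nu)}\,.
\end{equation}
Here $\sK_\nu$ is the semi-infinite matrix, with $j,k\ge0$,
\begin{equation}\label{Kdef}
(\sK_\nu)_{jk}=2\sqrt{(\nu+2j)(\nu+2k)}\int_0^\infty\frac{dt}{t}\,\chi(t)J_{\nu+2j}(t)J_{\nu+2k}(t)\,,\qquad
\chi(t)=\frac{\tau}{4\sinh^2\frac{t}{2g}}\,.
\end{equation}
The term of order $\tau^k$ in \eqref{main} is the $k$-fold wrapping correction. We then use the solution to sharpen the quantization condition of \cite{FS} to $L\in\mathbb Z$, and to compute the residue of the energy at $L=2$.

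Several ingredients are borrowed. The reduced equations are similar to those for the near-BPS cusped Wilson line \cite{CMS}, and our parametrization of the $w$-strings and $y$-particles follows \cite{GKLV,GS}. The idea that a TBA system near a supersymmetric point is solved by the resolvent of a linear operator goes back to \cite{CFIV,TW}. Determinants of the type \eqref{Kdef} are known from the octagon \cite{BK}. For integer $L$ the ratio $R_L$ is the normalized two-point function of twisted chiral primaries in the ${\cal N}=2$ quiver theory, computed by localization \cite{Billo,BKT}, and related three-point functions have been obtained from hexagons \cite{FKLS}. We have not found its relation to the spectrum in the literature.

\section{Ground state energy}

We use the conventions of \cite{AF09}, and write $f^{[n]}(u)=f(u+\frac{in}{g})$ and $f^\pm=f^{[\pm1]}$. Besides $x(u)=\frac12(u-i\sqrt{4-u^2})$ we need the solution $z(u)$ of $z+1/z=u$ with $|z|<1$, which has the short cut $[-2,2]$. One has $z=x$ in the upper half-plane and $z=1/x$ in the lower one. The energy and momentum of a mirror $Q$-particle are given by
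\begin{equation}\label{kin}
e^{-L\tE_Q}=\frac{\rho^{[Q]}}{\rho^{[-Q]}}=(iz^{[Q]})^L(-iz^{[-Q]})^L,\quad \rho\equiv(ix)^L,\qquad
\tp_Q=\frac g2\sum_\pm\Big(\frac1z-z\Big)^{[\pm Q]},
\end{equation}
and the ground state energy is
\begin{equation}\label{energy}
E=-\sum_{Q=1}^\infty\int\frac{du}{2\pi}\,\frac{d\tp_Q}{du}\,\log(1+Y_Q)\,.
\end{equation}
Our starting point is the following form of the TBA equations \cite{AF09,AFS}:
\begin{align}
\log Y_{M|w}&=\log(1+Y_{M-1|w})(1+Y_{M+1|w})\star s+\delta_{M1}\log\frac{1-1/Y_-}{1-1/Y_+}\hs s\,,\label{T1}\\
\log Y_{M|vw}&=\log\frac{(1+Y_{M-1|vw})(1+Y_{M+1|vw})}{1+Y_{M+1}}\star s+\delta_{M1}\log\frac{1-Y_-}{1-Y_+}\hs s\,,\label{T2}\\
\log Y_\pm&=-\log(1+Y_Q)\star K_\pm^{Qy}+\Big(\log\frac{1+Y_{1|vw}}{1+Y_{1|w}}+\log(1+Y_Q)\star K_{xv}^{Q1}\Big)\star s\,,\label{T3}\\
\log Y_Q&=-L\tE_Q+\log(1+Y_{Q'})\star K_{\mathfrak{sl}(2)}^{Q'Q}\notag\\
&\quad+\sum_{\alpha=1,2}\Big[\log\Big(1+\frac1{Y^{(\alpha)}_{M|vw}}\Big)\star K_{vwx}^{MQ}+\sum_\pm\log\Big(1-\frac1{Y^{(\alpha)}_\pm}\Big)\hs K_\pm^{yQ}\Big].\label{T4}
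\end{align}
The first three equations hold in each wing $\alpha=1,2$, with $Y_{0|w}=Y_{0|vw}=0$. Repeated indices are summed, $f\star K=\int du\,f(u)K(u,\cdot)$, and a hat restricts the integral to $[-2,2]$. The twists enter only through the asymptotics \cite{ALT,ABBN}, which must be those of the constant solution
\begin{equation}\label{const}
1+Y^{(\alpha)}_{M|w}=\frac{\sin^2(M+1)\theta_\alpha}{\sin^2\theta_\alpha}\,,\qquad 1+Y^{(\alpha)}_{M|vw}=(M+1)^2,\qquad Y^{(\alpha)}_\pm=\frac1{\cos\theta_\alpha}\,.
\end{equation}

We need the kernel $s(u)=g/(4\cosh\frac{\pi gu}{2})$ and, with $\xi=x(v)^{\pm1}$ and $x^{[\pm Q]}=x^{[\pm Q]}(u)$,
\begin{equation}\label{Ky}
\begin{aligned}
K_\mp^{Qy}(u,v)&=\frac1{2\pi i}\,\partial_u\log\left(\frac{x^{[-Q]}-\xi}{x^{[Q]}-\xi}\sqrt{\frac{x^{[Q]}}{x^{[-Q]}}}\right),\\
K_\mp^{yQ}(v,u)&=\pm\frac1{2\pi i}\,\partial_v\log\frac{\xi-x^{[Q]}}{\xi-x^{[-Q]}}\,.
\end{aligned}
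\end{equation}
The other kernels enter only through the standard identities \cite{AF09,AFS}
\begin{gather}
\sum_\pm K_-^{Qy}\big(u,v\pm\tfrac ig\mp i0\big)=K_{xv}^{Q1}(u,v)+\delta_{Q1}\delta(u-v)\,,\label{K1}\\
\sum_\pm K_-^{yQ}\big(v\pm\tfrac ig,u\big)=K_{vwx}^{1Q}(v,u)\,,\label{K2}\\
K_{vwx}^{MQ}-s\star\big(K_{vwx}^{M+1,Q}+K_{vwx}^{M-1,Q}\big)=\delta_{M+1,Q}\,s+\delta_{M1}\,s\hs K_{yQ}\,,\label{K3}
\end{gather}
where $K_{yQ}=K_-^{yQ}+K_+^{yQ}$ and $K_{vwx}^{0Q}=0$. In addition, $K_{vwx}^{MQ}$ is positive, and $1\star K_{vwx}^{MQ}=Q$ for $M\ge Q$. Finally, if $f$ is analytic and polynomially bounded in the strip $|\Im u|<1/g$ and continuous up to its boundary, then Cauchy's theorem gives
\begin{equation}\label{inv}
f=(f^++f^-)\star s\,,
\end{equation}
where the boundary values are taken from inside the strip.

\subsection{Small $\theta_1$ expansion}

At $\theta_1=0$ the first wing preserves supersymmetry, and $Y_Q=0$. In the spirit of \cite{FS}, we expand around this point at fixed $u$, $Q$ and $M$:
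\begin{equation}
Y_Q\approx\e\,y_Q\,,\qquad \log Y_\pm^{(1)}\approx\e\,\psi_\pm\,,\qquad Y^{(1)}_{M|w}\approx\cY_M\,,\qquad \log\frac{Y^{(1)}_{M|vw}}{Y^{(1)}_{M|w}}\approx\e\,\omega_M\,.
\end{equation}
The second wing is given by \eqref{const} up to $\cO(\e)$. Its $vw$-strings contribute $\log 2Q$ to \eqref{T4}, see \cite{FS}, and its $y$-particles contribute $\log(1-\cos\theta_2)$.\footnote{If the second wing carries the chemical potential $h$ of \cite{FS} instead, the only change is $\tau=2(1-e^{ih})$.} The term with $K_{\mathfrak{sl}(2)}$ is of order $\e$ and drops out. Subtracting \eqref{T1} from \eqref{T2}, we get the closed system
\begin{align}
\log\cY_M&=\log(1+\cY_{M-1})(1+\cY_{M+1})\star s+\delta_{M1}\log\frac{\psi_-}{\psi_+}\hs s\,,\label{a}\\
\omega_M&=(\eta_{M-1}+\eta_{M+1}-y_{M+1})\star s+\delta_{M1}(\psi_--\psi_+)\hs s\,,\label{b}\\
\psi_\pm&=-y_Q\star K_\pm^{Qy}+\big(\eta_1+y_Q\star K_{xv}^{Q1}\big)\star s\,,\label{c}\\
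\log\frac{y_Q}{\tau Q}&=-L\tE_Q+\log\Big(1+\frac1{\cY_M}\Big)\star K_{vwx}^{MQ}+\sum_\pm\log\psi_\pm\hs K_\pm^{yQ}\,,\label{d}
\end{align}
where $\eta_M=\cY_M\,\omega_M/(1+\cY_M)$ and $\eta_0=\cY_0=0$. The expansion of \eqref{const} gives the boundary conditions
\begin{equation}\label{bc}
\frac{\cY_M}{M(M+2)}\to1\,,\qquad\frac{3\,\omega_M}{(M+1)^2}\to1\qquad\text{for }u\to\pm\infty\ \text{ or }\ M\to\infty\,.
\end{equation}
Since $\psi_\pm$ and $y_Q$ are of the same order, the $Q$-particles act back on the first wing. This is why all wrapping orders survive.

\subsection{Solution in terms of Bessel functions}

Let $\nu>1$. The functions $e_k=\sqrt{2\nu+4k}\,J_{\nu+2k}$, $k\ge0$, are orthonormal with respect to $dt/t$, and $\sum_ke_k(t)^2=\int_0^tt'J_{\nu-1}(t')^2dt'$. Hence $\sK_\nu$ is of trace class. The matrix $1+\sK_\nu$ is invertible for small $|\tau|$ and for all $\tau\ge0$, and $R_\nu=(1+\sK_\nu)^{-1}_{00}$ does not vanish there. We introduce the bilinear form
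\begin{equation}
(f,h)=\int_0^\infty\frac{dt}{t}\,(1+\chi)\,f\,h\,.
\end{equation}
The first column of $(1+\sK_\nu)^{-1}$ defines the unique series such that
\begin{equation}\label{phi}
\phi_\nu=J_\nu+c_\nu J_{\nu+2}+\cdots\,,\qquad(\phi_\nu,J_{\nu+2k})=\frac{\delta_{k0}}{2\nu R_\nu}\,,\quad k\ge0\,.
\end{equation}
By the identity $2\nu J_\nu/t=J_{\nu-1}+J_{\nu+1}$, the series $2L\phi_L/t-\phi_{L-1}$ starts with $J_{L+1}$, and its product with $J_{L+1+2k}$ is $\delta_{k0}/(2(L+1)R_L)$. Therefore
\begin{equation}\label{rec}
\frac{2L}{t}\,\phi_L=\phi_{L-1}+r_L\phi_{L+1}\,,\qquad 1+\frac{L\,c_L}{L+2}=c_{L-1}+r_L\,,\qquad r_L\equiv\frac{R_{L+1}}{R_L}\,,
\end{equation}
where the second relation is the coefficient of $J_{L+1}$ in the first.

We set $b=\sqrt{R_L}$, and define an odd series $A(\xi)=\sum_{m\ge-1}A_m\xi^m$ and an even series $B(\xi)=\sum_{m\ge0}B_m\xi^m$ by
\begin{equation}\label{AB}
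\begin{aligned}
\sum_m(L+m)\,i^{m+1}A_mJ_{L+m}&=b\,\big[(L-1)\phi_{L-1}-(L+1)\,r_L\,\phi_{L+1}\big]\,,\\
\sum_m(L+m)\,i^mB_mJ_{L+m}&=b\,L\,\phi_L\,.
\end{aligned}
\end{equation}
In particular $A_{-1}=B_0=b$. At $\tau=0$ one has $A=\xi+1/\xi$ and $B=1$. We combine the two series into a vector, and introduce an antisymmetric bracket:
\begin{equation}
\bF=(A,B)\,,\qquad P(u)=\bF(z(u))\,,\qquad\br XZ=\frac g{2i}\,(X_1Z_2-X_2Z_1)\,.
\end{equation}
Any four vectors obey the Pl\"ucker relation $\br13\br24=\br12\br34+\br14\br23$. We will show that the system \eqref{a}--\eqref{bc} is solved by
\begin{gather}
y_Q=\tau\,Q\,T_Q\,e^{-L\tE_Q}\,,\qquad T_Q\equiv\br{P^{[Q]}}{P^{[-Q]}}\,,\label{soly}\\[1mm]
\cY_M=\frac{T_M\,T_{M+2}}{\br{P^{[M+2]}}{P^{[M]}}\br{P^{[-M]}}{P^{[-M-2]}}}\,,\label{solY}\\[1mm]
\psi_\mp=\frac{\br{P^{[2]}}{\bF(1/\xi)}\br{\bF(\xi)}{P^{[-2]}}}{T_2}\,\bigg|_{\xi=x^{\pm1}}\,,\label{solpsi}
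\end{gather}
together with $\omega_M$ given in \eqref{om} below. The Pl\"ucker relation implies
\begin{equation}\label{T0}
\psi_--\psi_+=\br{\bF(x)}{\bF(1/x)}\equiv T_0\,.
\end{equation}

The Bessel functions are related to the TBA convolutions through the moments
\begin{equation}\label{mu}
\mu_n[F]=\sum_{Q=1}^\infty\tau Q\sum_\pm(\pm1)\int\frac{du}{2\pi i}\,e^{-L\tE_Q}\,F(z^{[\mp Q]})\,(z^{[\pm Q]})^n\,\partial_u\log z^{[\pm Q]}\,.
\end{equation}
For $L>2$ they converge absolutely if $F=A$ and $n\ge-1$, or if $F=B$ and $n\ge-2$. We substitute
\[
(\pm iz(u))^\nu=\nu\int_0^\infty\frac{dt}t\,J_\nu(t)\,e^{\pm iut/2}\,,\qquad\pm\Im u>0\,,
\]
integrate over $u$, and use $\sum_Q\tau Qe^{-Qt/g}=\chi(t)$. This gives
\begin{equation}
\mu_n[\xi^m]=(i^{m-n}+i^{n-m})(L+m)\int_0^\infty\frac{dt}t\,\chi\,J_{L+m}J_{L+n}\,.
\end{equation}
Thus $\hat F_n\equiv F_n+\mu_n[F]$ vanishes if $n$ and $F$ have opposite parities, and otherwise
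\begin{equation}\label{hat}
\hat F_n=2\,i^{-n}\Big(\sum_m(L+m)\,i^mF_mJ_{L+m}\,,\,J_{L+n}\Big)\,.
\end{equation}
By \eqref{phi} and \eqref{AB}, our series satisfy the linear equations
\begin{equation}\label{lin}
\hat A_n=\frac{\delta_{n1}}b\,,\qquad\hat B_n=\frac{\delta_{n0}}b\,,\qquad n\ge0\,.
\end{equation}

\subsection{Analytic properties}

Equations \eqref{mu} and \eqref{lin} show that $A_n$ and $B_n$ are $\cO(\tau|z(i/g)|^n)$ for $n\ge2$. Hence $\bF$ is analytic in a disc of radius greater than one, apart from the pole at $\xi=0$. We multiply \eqref{lin} by $\xi^n$, sum over $n$, and put $\xi=1/z(v)$. We find that in the strip $|\Im v|<1/g$ the continuation of $\bF(1/z(v))$ is
\begin{equation}\label{U}
U(v)=\Big(bz(v)+\frac1{bz(v)}\,,\ \frac1b\Big)-\sum_{Q=1}^\infty\tau Q\sum_\pm(\pm1)\int\frac{du}{2\pi i}\,e^{-L\tE_Q}P^{[\mp Q]}\,\frac{\partial_u\log z^{[\pm Q]}}{1-z^{[\pm Q]}/z(v)}\,.
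\end{equation}
We use this formula to define $U$ in the whole plane, where it has jumps on the lines $\Im v=\pm Q/g$. With $u'=u\pm iQ/g$, the last factor is a Cauchy kernel,
\begin{equation}\label{cauchy}
\frac{\partial_{u'}\log z(u')}{1-z(u')/z(v)}=-\frac{1-z(u')z(v)}{1-z(u')^2}\,\frac1{u'-v}\,.
\end{equation}

Let $a(v)=\bF(x(v))$ and $\ba(v)=\bF(1/x(v))$ be continued from the interval $(-2,2)$. Then $a=P$ in the upper half-plane and $\ba=P$ in the lower one. In the opposite half-planes we pick up the residues of \eqref{cauchy}, and get
\begin{equation}\label{cont}
\begin{aligned}
\ba+\sum_{0<Q<g\Im v}\tau Q\,\frac{\rho}{\rho^{[-2Q]}}\,\ba^{[-2Q]}&=U\,,&\quad&\Im v>0\,,\\
a+\sum_{0<Q<-g\Im v}\tau Q\,\frac{\rho^{[2Q]}}{\rho}\,a^{[2Q]}&=U\,,&&\Im v<0\,.
\end{aligned}
\end{equation}
These relations define $a$ and $\ba$ recursively on the plane with the long cuts $|\Re v|>2$, $g\Im v\in2\mathbb Z$. The $Q$-th term of either sum is analytic for $0<\pm g\Im v<2Q$, and can be added or removed there without creating a cut. Therefore, for any $N\ge0$,
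\begin{equation}\label{strip}
\begin{aligned}
&\ba+\sum_{Q=1}^N\tau Q\,\frac{\rho}{\rho^{[-2Q]}}\,\ba^{[-2Q]}&&\text{is analytic for }\ 0<g\Im v<2N+2\,,\\
&a+\sum_{Q=1}^N\tau Q\,\frac{\rho^{[2Q]}}{\rho}\,a^{[2Q]}&&\text{is analytic for }\ 0<-g\Im v<2N+2\,.
\end{aligned}
\end{equation}

We also need the behavior at infinity. Let $|v|_*=1+|v|$. Uniformly in the plane,
\begin{equation}\label{asym}
P(v)-b\,(v,1)\quad\text{and}\quad U(v)-\frac1b\,(v,1)\quad\text{are}\quad\Big(\cO\big(\tau/|v|_*\big),\ \cO\big(\tau/|v|_*^2\big)\Big)\,.
\end{equation}
For $P$ this follows from the series. For $U$ we bend the contours in \eqref{U} so that they stay at a distance at least $1/4g$ from $v$. The first component of the sum is then bounded by a multiple of $|\tau|\int d^2u'\,|u'|_*^{2-2L}/|u'-v|_*$, which is $\cO(\tau/|v|_*)$ for $L>2$. In the second component we write $\frac1{1-q}=-\frac1q+\frac1{q(1-q)}$ with $q=z(u')/z(v)$. The first term is proportional to $\mu_{-1}[B]=0$, and the second is $z(v)$ times an integral obeying the previous bound. This establishes \eqref{asym}. By \eqref{cont}, $a$ and $\ba$ are polynomially bounded in horizontal strips.

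For $|v-v'|\ge2/g$, eq.~\eqref{asym} gives
\begin{equation}\label{brk}
\frac{\br{P(v)}{P(v')}}{b^2}\quad\text{and}\quad\br{P(v)}{U(v')}\quad\text{are}\quad\frac g{2i}(v-v')\Big[1+\cO\Big(\frac\tau{|v|_*}+\frac\tau{|v'|_*}\Big)\Big].
\end{equation}
Consequently, for any $g$ and $L>2$ there is a $\tau_0>0$ such that for $|\tau|<\tau_0$ these brackets have no zeros, and the factor in square brackets has a single-valued logarithm. We verify the TBA equations for $|\tau|<\tau_0$, which determines all orders in $\tau$.

\subsection{Equations for $w$-strings and $Q$-particles}

By \eqref{brk}, $\log\cY_M$ is analytic and bounded for $|\Im u|<1/g$, and $\cY_M$ obeys \eqref{bc}. The Pl\"ucker relation gives
\begin{equation}\label{1Y}
1+\frac1{\cY_M}=\frac{T_{M+1}^+T_{M+1}^-}{T_MT_{M+2}}\,,
\end{equation}
and therefore $\cY_M^+\cY_M^-=(1+\cY_{M-1})(1+\cY_{M+1})$ for $M\ge2$. For $M=1$ we get
\[
\cY_1^+\cY_1^-=(1+\cY_2)\,\frac{\br{P^{[2]}}{P(u-i0)}\br{P(u+i0)}{P^{[-2]}}}{\br{P^{[2]}}{P(u+i0)}\br{P(u-i0)}{P^{[-2]}}}\,.
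\]
The last factor equals $\psi_-/\psi_+$ for $|u|<2$, and equals $1$ for $|u|>2$. Applying \eqref{inv}, we obtain \eqref{a}.

To check \eqref{d}, we insert \eqref{1Y}, write $\log T_M=\log(T_M^+T_M^-)\star s$, and sum by parts using \eqref{K3}:
\begin{equation}\label{sumvw}
\log\Big(1+\frac1{\cY_M}\Big)\star K_{vwx}^{MQ}=(1-\delta_{Q1})\log T_Q+\log T_2\hs K_{yQ}-\log T_1\star K_{vwx}^{1Q}\,.
\end{equation}
If the sum is cut off at $M=N$, the boundary term is $\log T_{N+1}\star K_{vwx}^{N+1,Q}-\log T_{N+2}\star K_{vwx}^{NQ}$. It tends to zero because $T_N=b^2N(1+\cO(1/N))$ uniformly in $u$.

According to \eqref{Ky}, the last term of \eqref{d} is an integral over the unit circle, with $v=\xi+1/\xi$:
\[
\frac1{2\pi i}\oint\Big[\log\br{\bF(\xi)}{P^{[-2]}(v)}+\log\br{P^{[2]}(v)}{\bF(1/\xi)}-\log T_2(v)\Big]\,d\log\frac{\xi-x^{[Q]}}{\xi-x^{[-Q]}}\,.
\]
In the first term we put $\xi=z(v)$ and move the contour inwards to the line $\Im v=1/g$, where the bracket becomes $T_1^-$. In the second we put $\xi=1/z(v)$ and move it outwards to $\Im v=-1/g$, where the bracket becomes $T_1^+$. By \eqref{K2} the two integrals add up to $\log T_1\star K_{vwx}^{1Q}$. For $Q>1$ no pole is met. For $Q=1$ each new contour passes through a pole, and each half-residue gives $\frac12\log T_1(u)$. Hence
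\begin{equation}
\sum_\pm\log\psi_\pm\hs K_\pm^{yQ}=\delta_{Q1}\log T_1-\log T_2\hs K_{yQ}+\log T_1\star K_{vwx}^{1Q}\,.
\end{equation}
Adding \eqref{sumvw}, we are left with $\log T_Q$, and \eqref{d} reduces to \eqref{soly}.

\subsection{Equations for $vw$-strings and $y$-particles}

We construct $\omega_M$ as a variation of $\log\cY_M$. In this subsection a subscript $j$ on $a$, $\ba$, $\rho$, $P$ or $U$ means that the argument is $u_j=u+2ij/g$, and all sums run in unit steps. We first take $|\Re u|<2$, and define
\begin{equation}
T_{mn}=\br{a_m}{\ba_n}\,,\qquad V_{jj}=1\,,\qquad V_{jk}=\tau(j-k)\frac{\rho_j}{\rho_k}\,,\quad y_{jk}=V_{jk}T_{jk}\quad(j>k)\,.
\end{equation}
For $m=-n=M/2$ we have $T_{mn}=T_M$, $y_{mn}=y_M$ and
\begin{equation}\label{plaq}
\cY_M=\frac{T_{mn}T_{m+1,n-1}}{\cD_{mn}}\,,\qquad\cD_{mn}=T_{m+1,n}T_{m,n-1}-T_{mn}T_{m+1,n-1}\,.
\end{equation}
Consider the variation
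\begin{equation}\label{dT}
\delta T_{mn}=\sum_{n<j<m}\br{a_m}{\ba_j}\br{a_j}{\ba_n}+\sum_{n<k<j<m}V_{jk}\br{a_m}{a_j}\br{\ba_k}{\ba_n}\equiv\ell_{mn}T_{mn}\,.
\end{equation}
A term $\br{a_m}X\br Z{\ba_n}$ which is present in all four entries of the determinant $\cD_{mn}$ amounts to a linear map of $\ba_n$ and $\ba_{n-1}$. It changes $\log\cD_{mn}$ by the trace $\br ZX$. The second sum in \eqref{dT} can be extended to $j=m$ and $k=n$, where its terms vanish, so each of its terms is present in all four entries or in none. The terms $j=m$ and $j=n$ of the first sum only add a multiple of one row or column to the other. Thus, for $m>n$,
\begin{equation}\label{dD}
\delta\log\cD_{mn}=d_{mn}\equiv\sum_{n<j<m}T_{jj}-\sum_{n\le k<j\le m}y_{jk}\,.
\end{equation}
We now define, with $m=-n=M/2$,
\begin{equation}\label{om}
\omega_M=\delta\log\cY_M=\ell_{mn}+\ell_{m+1,n-1}-d_{mn}\,.
\end{equation}
Then $\eta_M=\delta\log(1+\cY_M)=\ell_{m+1,n}+\ell_{m,n-1}-d_{mn}$, and the last expression also gives $\eta_0=0$. In the combination $\omega_M^++\omega_M^--\eta_{M-1}-\eta_{M+1}$ all the $\ell$'s cancel, and a second difference of $d$ remains. Using also $\ell_{j+1,j-1}=\psi_-(u_j)$, we find
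\begin{align}
\omega_M^++\omega_M^-&=\eta_{M-1}+\eta_{M+1}-y_{M+1}+\delta_{M1}T_0\,,\label{fun}\\
\eta_1&=\psi_-^++\psi_-^-+y_1\,.\label{eta1}
\end{align}

To apply \eqref{inv} we have to show that the long cuts of the individual terms in \eqref{om} cancel. We introduce the symmetric form and the sum
\[
\{X,Z\}=\frac{\br{a_m}X\br Z{\ba_n}+\br{a_m}Z\br X{\ba_n}}{2\,T_{mn}}\,,\qquad\sigma_M=\sum_{n<k\le j<m}V_{jk}\{a_j,\ba_k\}\,,
\]
again with $m=-n=M/2$. By the Pl\"ucker relation, $\br{a_m}X\br Z{\ba_n}/T_{mn}=\{X,Z\}+\frac12\br ZX$, and \eqref{om} becomes
\begin{equation}\label{om2}
\omega_M=\sigma_M+\sigma_{M+2}+\frac12\Big\langle a_m,\sum_{k=n}^mV_{mk}\ba_k\Big\rangle+\frac12\Big\langle\sum_{j=n}^mV_{jn}a_j,\ba_n\Big\rangle-\frac12\,y_M\,.
\end{equation}
By \eqref{strip} the last three terms are analytic for $|\Im u|<M/g$. A cut of $\sigma_M$ in this strip could occur only where $u_l$ is real for some $n<l<m$. We split $\sigma_M$ into three parts.
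\begin{itemize}
\item For $j>l$, the vector $a_j$ is analytic, and so is $\sum_{n<k\le j}V_{jk}\ba_k$ by \eqref{strip}.
\item For $j\le l$ and $k<l$, the vector $\ba_k$ is analytic, and so is $\sum_{k\le j\le l}V_{jk}a_j$ by \eqref{strip}.
\item The term $j=k=l$ is $\{\bF(x),\bF(1/x)\}$ with $x=x(u_l)$. It is invariant under $x\to1/x$, and has no cut.
\end{itemize}
Thus $\omega_M$ has no cuts for $|\Im u|<M/g$. For $M\ge2$, eqs.~\eqref{fun} and \eqref{inv} give \eqref{b}.

For $M=1$, eq.~\eqref{om2} reads $\omega_1=\sigma_3+\frac12(T_0^++T_0^-+y_1)$. By \eqref{strip} the functions $\omega_1^\pm-\frac12T_0$ are analytic near the whole real axis, and by \eqref{fun} their sum is $\eta_2-y_2$. The function $T_0$ changes sign across the long cut. The boundary values of $\omega_1$ from inside the strip therefore add up to $\eta_2-y_2+T_0$ for $|u|<2$, and to $\eta_2-y_2$ for $|u|>2$. Together with \eqref{T0} this gives \eqref{b} for $M=1$.

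To check the boundary condition we take $u$ real. We sum the terms of $\sigma_M$ with $j+k>0$ over $k$ and those with $j+k<0$ over $j$, and share the terms with $j=-k>0$ equally. By \eqref{cont},
\begin{equation}
\sigma_M=\sum_{n<j<m}\{P_j,U_j\}\,,\qquad\omega_M=\sigma_M+\sigma_{M+2}+\tfrac12\br{P_m}{U_m}+\tfrac12\br{U_n}{P_n}\,.
\end{equation}
Here $U_j$ with $j\ne0$ is the mean of the two boundary values, and the term $j=0$ is taken at $u+i0$. According to \eqref{brk}, $\{P_j,U_j\}=\frac{(m-j)(j-n)}{m-n}\big(1+\cO(1/|u_j|_*)\big)$, and the leading terms sum to $(M^2-1)/6$. Hence
\begin{equation}
\omega_M=\frac{(M+1)^2}3+\cO\Big(M\sum_{j=-M/2}^{M/2}\frac1{|u_j|_*}\Big)\,,
\end{equation}
which implies \eqref{bc}. It is this condition that fixes the normalization $b=\sqrt{R_L}$ in \eqref{AB}.

It remains to check \eqref{c}. We introduce
\begin{equation}
H_k=\sum_{Q=1}^\infty\sum_\pm\int\frac{du}{2\pi i}\,y_Q\,(z^{[\pm Q]})^k\,\partial_u\log z^{[\pm Q]}\,,\qquad k\ge-1\,.
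\end{equation}
Substituting \eqref{soly} and expanding $P^{[\pm Q]}$ in powers of $z^{[\pm Q]}$, we express $H_k$ through the moments \eqref{mu}:
\begin{equation}\label{H}
\frac{2i}g\,H_k=\sum_j\big(A_j\hat B_{j+k}-B_j\hat A_{j+k}\big)+\sum_j\big(B_jA_{j+k}-A_jB_{j+k}\big)\,.
\end{equation}
For $k\ge1$ the first sum vanishes because of \eqref{lin} and $A_{-1}=B_0$. So $H_k$ is the coefficient of $x^k$ in $T_0$. Expanding the kernels \eqref{Ky} in powers of $z^{[\pm Q]}$, we get
\begin{equation}\label{diff}
y_Q\star\big(K_-^{Qy}-K_+^{Qy}\big)=-\sum_{k\ge1}(x^k-x^{-k})H_k=-T_0=\psi_+-\psi_-\,.
\end{equation}
This means that $\Lambda=\psi_-+y_Q\star K_-^{Qy}$ is invariant under $x\to1/x$, and is therefore analytic in the whole strip $|\Im u|<1/g$. By \eqref{K1} and \eqref{eta1} it satisfies $\Lambda^++\Lambda^-=\eta_1+y_Q\star K_{xv}^{Q1}$. Now \eqref{inv} and \eqref{diff} give \eqref{c} for both signs.

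We have thus verified all of \eqref{a}--\eqref{bc}. The solution is analytic in $\tau$, and for $\tau\to0$ it reduces to the known single-wrapping solution $y_Q=\tau Q^2e^{-L\tE_Q}$. As usual, we identify the ground state by this property, and we do not study whether the equations have other solutions.

\subsection{Energy for general $\theta_2$}

From \eqref{kin} we have $\partial_u\tp_Q=-\frac g2\sum_\pm(z+1/z)^{[\pm Q]}\partial_u\log z^{[\pm Q]}$, so that \eqref{energy} becomes $E=\frac{i\e g}2(H_1+H_{-1})$. The second sum in \eqref{H} is odd in $k$ and cancels. Using \eqref{lin} in the first, we get
\begin{equation}\label{E1}
E=\frac{\e g^2}4\Big(b\hat B_{-2}-b\hat A_{-1}+\frac{A_1-B_2}b\Big)\,.
\end{equation}
Let $c'=\frac{L-1}{L+1}\,c_{L-1}$. Eqs.~\eqref{AB} and \eqref{rec} give
\[
\frac{A_1}b=r_L-c'\,,\qquad\frac{B_2}b=-\frac{L\,c_L}{L+2}=1-c_{L-1}-r_L\,.
\]
From $(\phi_{L+1},\phi_{L-1})=0$ we find $(\phi_{L+1},J_{L-1})=-c_{L-1}/(2(L+1)R_{L+1})$. Then \eqref{hat}, \eqref{rec} and $J_{L-2}=2(L-1)J_{L-1}/t-J_L$ give
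\begin{align*}
b\hat A_{-1}&=2R_L\big((L-1)\phi_{L-1}-(L+1)r_L\phi_{L+1}\,,J_{L-1}\big)=r_{L-1}+c_{L-1}\,,\\
b\hat B_{-2}&=1-2(L-1)R_L\big(\phi_{L-1}+r_L\phi_{L+1}\,,J_{L-1}\big)=1-r_{L-1}+c'\,.
\end{align*}
The constants $c_{L-1}$ and $c'$ cancel in \eqref{E1}, and we arrive at
\begin{equation}\label{E2}
E=\frac{\e g^2}2\,(r_L-r_{L-1})\,,
\end{equation}
which is \eqref{main}. The right-hand side is analytic near the whole half-line $\tau\ge0$. It therefore continues the wrapping series to all real $\theta_2$.\footnote{Beyond $|\tau|<\tau_0$, zeros of the brackets may reach the integration contours. The contours in \eqref{a}--\eqref{d} then have to be deformed, as in any analytic continuation of TBA equations. We do not claim that the undeformed equations hold there.}

At weak coupling it is convenient to use $\hat g=g/2$ and $W_\nu=\binom{2\nu}\nu\zeta(2\nu-1)$. One has $(\sK_\nu)_{00}\approx\tau W_\nu\hat g^{2\nu}$ and $(\sK_\nu)_{jk}=\cO(\tau\hat g^{2\nu+2j+2k})$. The leading term at each wrapping order comes from $r_{L-1}\approx(1+\tau W_{L-1}\hat g^{2L-2})/(1+\tau W_L\hat g^{2L})$, and
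\begin{equation}
E=-2\e\,W_{L-1}\sum_{k=1}^\infty(-W_L)^{k-1}\,\tau^k\,\hat g^{2kL}\,\big(1+\cO(\hat g^2)\big)\,.
\end{equation}
The term $k=1$ is the result of \cite{ABBN,FSW}.

At strong coupling, for integer $\nu\ge2$ and fixed $\tau>0$, it is known that $R_\nu\approx16\pi^2\nu(\nu-1)/(\tau\lambda)$ \cite{Billo,BKT}. For integer $L\ge3$ the term of order $\e$ then behaves as
\begin{equation}\label{strong}
E\approx-\frac{\e\,\lambda}{4\pi^2(L-1)(L-2)}\,.
\end{equation}
This is independent of $\theta_2$, which cannot be seen at any finite wrapping order.

\subsection{Analyticity of Y-functions and quantization of $L$}

So far $L$ has been any real number greater than two. Let us continue $y_Q$ downwards through $|\Re u|<2$ into the half-plane $\Im u<-Q/g$. There $|x^{[\pm Q]}|>1$, so this half-plane is a simply connected domain on the rapidity torus which belongs to both the mirror and the string regions. The single-wrapping solution is analytic in it for every $L$.

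This changes at double wrapping. We insert the second line of \eqref{strip} into
\[
y_Q=\tau Q\,\frac{\rho^{[Q]}}{\rho^{[-Q]}}\,\br{a^{[Q]}}{\ba^{[-Q]}}\,,
\]
and find that for any $N$
\begin{equation}\label{ladder}
y_Q+\tau^2Q\sum_{n=1}^Nn\,(iz^{[Q+2n]})^L(-iz^{[-Q]})^L\br{P^{[Q+2n]}}{P^{[-Q]}}
\end{equation}
continues analytically from $Q<-g\Im u<Q+2$ to the strip $Q<-g\Im u<Q+2N+2$. The $n$-th term has branch points at the ends of the segment
\[
I_n=[-2,2]-\frac ig\,(Q+2n)\,.
\]
Thus $y_Q$ cannot be meromorphic in the physical region, and the condition of \cite{FS} has to be relaxed. The natural replacement is that $y_Q$ be single-valued outside the segments $I_n$.

The function $P$ is single-valued outside its short cut, while $z$ winds once around the origin when $u$ goes around the cut. A counterclockwise loop around $I_n$ therefore multiplies the $n$-th term of \eqref{ladder} by $e^{-2\pi iL}$ and leaves the others unchanged. As a result $y_Q$ is shifted by
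\begin{equation}
\big(1-e^{-2\pi iL}\big)\,\tau^2\,Q\,n\,(iz^{[Q+2n]})^L(-iz^{[-Q]})^L\br{P^{[Q+2n]}}{P^{[-Q]}}\,.
\end{equation}
By \eqref{brk} the bracket does not vanish identically. We conclude that for $\tau\ne0$ the function $y_Q$ is single-valued in the half-plane with the segments $I_n$ removed if and only if
\begin{equation}
L\quad\text{is an integer.}
\end{equation}
Half-integer values were allowed in \cite{FS} because the monodromy was taken along a period of the torus, which goes twice around a cut. The loops used here are contractible on the torus and go around a cut once.

\subsection{The limit $L\to2$}

The divergence found in \cite{FS} persists at all wrapping orders, and it comes only from $1/R_{L-1}$. Indeed, $1/R_\nu=1+(\sK_\nu)_{00}-\kappa^T(1+\sK_{\nu+2})^{-1}\kappa$, where $\kappa$ is the rest of the first column of $\sK_\nu$. The last term stays finite as $\nu\to1$. Since $\chi\approx\tau g^2/t^2$ at small $t$, we have $(\sK_\nu)_{00}=\frac{\tau g^2}{4(\nu-1)}+\cO(1)$. Thus, at the first order in $\e$,
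\begin{equation}\label{pole}
E(L)=-\frac{\e\,\tau\,g^4R_2}{8\,(L-2)}+\text{finite}\,.
\end{equation}

Let $\Delta=L+E$. The squared mass of the dual field in AdS$_5$ is $(\Delta-2)^2-4$, and
\[
(\Delta-2)^2=(L-2)^2+2(L-2)E+\cO(\e^2)\,.
\]
By \eqref{pole}, the term of order $\e$ in the squared mass has a finite limit at $L=2$. If this limit commutes with the expansion in $\e$, then at the leading order in $\theta_1$ and for any coupling
\begin{equation}\label{L2}
\Delta\big|_{L=2}=2\pm8i\,\hat g^2\sin\frac{\theta_1}2\,\sin\frac{\theta_2}2\,\sqrt{R_2}\,.
\end{equation}
We have not derived this exchange of limits, so \eqref{L2} is a conjecture.

It can be tested. Expanding \eqref{Kdef}, we find
\[
\frac1{R_2}=1+\tau\big(6\zeta_3\hat g^4-80\zeta_5\hat g^6+980\zeta_7\hat g^8\big)+\cO(\hat g^{10})\,,
\]
and therefore, with $S=\sin\frac{\theta_2}2$,
\begin{equation}
\sqrt{R_2}=1-12S^2\zeta_3\,\hat g^4+160S^2\zeta_5\,\hat g^6+\big(216S^4\zeta_3^2-1960S^2\zeta_7\big)\hat g^8+\cO(\hat g^{10})\,.
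\end{equation}
With $S_+=\sin\frac{\theta_1}2$ and $S_-=S$, this reproduces every term linear in $S_+$ of the five-loop QSC result, eq.~(1.1) of \cite{LP}. The $\zeta_3^2$ term involves the order $\tau^3$ of \eqref{pole}, so the comparison is sensitive to triple wrapping.

\section{Conclusions}

We have solved the ground state TBA equations of the twisted \AdS\ superstring at the leading order in one twist and to all orders in the other. The Y-functions are built from two power series obtained by inverting the Bessel matrix \eqref{Kdef}, and the energy is given by \eqref{main} for any coupling. The solution exists for every real $L>2$, so the equations on the real axis do not quantize the mirror temperature. The quantization comes from single-valuedness in the physical region, and from double wrapping on it selects integer $L$.

Eq.~\eqref{main} expresses an anomalous dimension in a non-supersymmetric theory through two-point functions of chiral primaries of lengths $L-1$, $L$ and $L+1$ in the neighboring ${\cal N}=2$ theory. It has the form of the force in a Toda chain, and it would be interesting to derive it by conformal perturbation theory. The strong coupling limit \eqref{strong} should be accessible from the effective action of the light twisted-sector fields.

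We have left open the derivation of \eqref{L2}. It requires the scaling region $L-2\sim\sqrt\e$, or a direct solution of the QSC at $L=2$. The next order in $\e$, where the dressing factor first contributes, is also open. We expect the vectors $P$ and $U$ to be a useful starting point for both problems.

\begin{thebibliography}{99}
\small
\bibitem{Za} Al.~B.~Zamolodchikov, Nucl.\ Phys.\ B {\bf 342} (1990) 695.
\bibitem{AF07} G.~Arutyunov and S.~Frolov, ``On string S-matrix, bound states and TBA,'' arXiv:0710.1568.
\bibitem{AF09} G.~Arutyunov and S.~Frolov, ``Thermodynamic Bethe Ansatz for the \AdS\ mirror model,'' arXiv:0903.0141.
\bibitem{BFT} D.~Bombardelli, D.~Fioravanti and R.~Tateo, arXiv:0902.3930; N.~Gromov, V.~Kazakov, A.~Kozak and P.~Vieira, arXiv:0902.4458.
\bibitem{FS} S.~Frolov and R.~Suzuki, ``Temperature quantization from the TBA equations,'' arXiv:0906.0499.
\bibitem{CFT} A.~Cavagli\`a, D.~Fioravanti and R.~Tateo, ``Extended Y-system for the AdS$_5$/CFT$_4$ correspondence,'' arXiv:1005.3016.
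\bibitem{QSC} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, ``Quantum spectral curve for arbitrary state/operator in AdS$_5$/CFT$_4$,'' arXiv:1405.4857.
\bibitem{ALT} G.~Arutyunov, M.~de Leeuw and S.~J.~van Tongeren, ``Twisting the mirror TBA,'' arXiv:1009.4118; M.~de Leeuw and S.~J.~van Tongeren, arXiv:1201.1451.
\bibitem{ABBN} C.~Ahn, Z.~Bajnok, D.~Bombardelli and R.~I.~Nepomechie, ``TBA, NLO L\"uscher correction, and double wrapping in twisted AdS/CFT,'' arXiv:1108.4914.
\bibitem{FSW} J.~Fokken, C.~Sieg and M.~Wilhelm, ``A piece of cake: the ground-state energies in $\gamma_i$-deformed ${\cal N}=4$ SYM theory at leading wrapping order,'' arXiv:1405.6712.
\bibitem{KLV} V.~Kazakov, S.~Leurent and D.~Volin, ``T-system on T-hook: Grassmannian solution and twisted Quantum Spectral Curve,'' arXiv:1510.02100.
\bibitem{LP} F.~Levkovich-Maslyuk and M.~Preti, ``Exploring the ground state spectrum of $\gamma$-deformed ${\cal N}=4$ SYM,'' arXiv:2003.05811.
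\bibitem{fish} N.~Gromov, V.~Kazakov, G.~Korchemsky, S.~Negro and G.~Sizov, arXiv:1706.04167; D.~Grabner, N.~Gromov, V.~Kazakov and G.~Korchemsky, arXiv:1711.04786.
\bibitem{CMS} D.~Correa, J.~Maldacena and A.~Sever, ``The quark anti-quark potential and the cusp anomalous dimension from a TBA equation,'' arXiv:1203.1913.
\bibitem{GKLV} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, ``Solving the AdS/CFT Y-system,'' arXiv:1110.0562.
\bibitem{GS} N.~Gromov and A.~Sever, ``Analytic solution of Bremsstrahlung TBA,'' arXiv:1207.5489.
\bibitem{CFIV} S.~Cecotti, P.~Fendley, K.~Intriligator and C.~Vafa, ``A new supersymmetric index,'' hep-th/9204102.
\bibitem{TW} C.~A.~Tracy and H.~Widom, ``Proofs of two conjectures related to the thermodynamic Bethe ansatz,'' Commun.\ Math.\ Phys.\ {\bf 179} (1996) 667.
\bibitem{BK} A.~V.~Belitsky and G.~P.~Korchemsky, ``Octagon at finite coupling,'' arXiv:2003.01121.
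\bibitem{Billo} M.~Bill\`o, M.~Frau, F.~Galvagno, A.~Lerda and A.~Pini, ``Strong-coupling results for ${\cal N}=2$ superconformal quivers and holography,'' arXiv:2109.00559.
\bibitem{BKT} M.~Beccaria, G.~P.~Korchemsky and A.~A.~Tseytlin, ``Strong coupling expansion in ${\cal N}=2$ superconformal theories and the Bessel kernel,'' arXiv:2207.11475.
\bibitem{FKLS} G.~Ferrando, S.~Komatsu, G.~Lefundes and D.~Serban, arXiv:2503.07295.
\bibitem{AFS} G.~Arutyunov, S.~Frolov and R.~Suzuki, ``Exploring the mirror TBA,'' arXiv:0911.2224.
\end{thebibliography}

\end{document}
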